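# The Korteweg–de Vries equation driven by white noise at the boundary: global solutions and invariance of white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial-boundary value problem for the Korteweg–de Vries equation
$$\partial_tq+\partial_x^3q=6q\,\partial_xq,\qquad (x,t)\in(0,1)\times\mathbb R_+,$$
with zero Dirichlet data and a white noise as Neumann datum at $x=1$. This datum lies outside the existing deterministic theory. We prove pathwise local well-posedness for all initial data in $H^{-11/20}(0,1)$: the classical solutions driven by mollified noise converge, without renormalization. The solution is almost surely global if it starts from rest or from spatial white noise. Spatial white noise of strength $\sigma$ is invariant under the boundary input $\sigma\dot B-\sigma^2$. It is not ergodic, because the flow has an integer-valued conserved quantity.

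## 1. Introduction

We consider the initial-boundary value problem (IBVP) for the real Korteweg–de Vries (KdV) equation
$$
\begin{cases}
\partial_tq+\partial_x^3q=6q\,\partial_xq, & 0<x<1,\ t>0,\\
q(0,x)=q_0(x),\\
q(t,0)=q(t,1)=0,\qquad \partial_xq(t,1)=\dot\omega(t),
\end{cases}\tag{1.1}
$$
where $\omega(t)=\sigma B(t)+ct$, $B$ is a standard Brownian motion, $\sigma>0$ and $c\in\mathbb R$. Any other bounded interval reduces to this one by scaling.

The KdV equation describes long waves in a channel, and (1.1) models a channel forced at one end. Smooth solutions satisfy
$$\frac d{dt}\int_0^1q^2\,dx=\dot\omega(t)^2-\partial_xq(t,0)^2 .$$
Waves therefore enter on the right and are absorbed on the left. With a random input the boundary acts as a heat bath, and it is natural to ask whether the dynamics exists and has a thermal state. For white noise the incoming flux $\dot\omega^2$ is infinite, so this identity gives no bound.

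Earlier work falls into two groups. The first concerns the deterministic IBVP, whose controllability by the Neumann datum was studied by Rosier [21]. Bona, Sun and Zhang [2] proved local well-posedness for $q_0\in H^s$ and $\dot\omega\in H^{s/3}$ when $s\ge0$, together with global results (see also Faminskii [8]). Holmer [13] extended the local theory to $s>-\frac34$, and Bona, Sun and Zhang [3] to $s>-1$. All of these require $\dot\omega\in H^{\theta}$ for some $\theta>-\frac13$. White noise does not even belong to $H^{-1/2}$, the space that corresponds to the scaling exponent $s=-\frac32$.

The second group concerns random solutions without a boundary. De Bouard and Debussche [6] treated interior noise. Invariance of spatial white noise under the unforced equation was proved on the circle by Quastel and Valkó [19] and by Oh [18], and on the line by Killip, Murphy and Vişan [15].

Boundary noise is classical for parabolic equations [5]. To our knowledge, even local existence was open for (1.1). In this paper we construct the solutions, prove that they are global for the natural initial states, and identify an invariant measure.

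### 1.1. Statement of results

The state space is $\mathcal X=H^{-11/20}(0,1)$. We have not optimized the exponent. Spatial white noise $\mu$ is the law of $\sigma W'$, where $W$ is a Brownian motion on $[0,1]$. It is a Gaussian measure on $\mathcal X$ with full support.

Extend $\omega$ by zero to $t<0$, and put $\omega_\varepsilon=\omega*j_\varepsilon$, where $j_\varepsilon$ is a mollifier supported in $(0,\varepsilon)$. For $q_0\in C_c^\infty(0,1)$ and input $\omega_\varepsilon$, problem (1.1) has a unique global smooth solution [2]. (The transport term in [2] is removed by adding a constant to the unknown.)

**Definition 1.1.** A function $q\in C([0,T];\mathcal X)$ is a *solution* of (1.1) if the following holds. Whenever $q_0^n\in C_c^\infty(0,1)$ tend to $q_0$ in $\mathcal X$ and $\varepsilon_n\to0$, the smooth solutions with data $(q_0^n,\omega_{\varepsilon_n})$ tend to $q$ in $C([0,T];\mathcal X)$.

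Solutions in this sense are unique. Section 3 describes them by a weak formulation that has its own uniqueness theorem.

For $q\in\mathcal X$, let $N(q)$ be the number of zeros in $(0,1)$ of a nontrivial solution of $\psi''=q\psi$, $\psi(0)=0$. For smooth $q$ this is the number of negative Dirichlet eigenvalues of $-\partial_x^2+q$.

**Theorem 1.2 (Local well-posedness).** *Almost surely, for every $q_0\in\mathcal X$ there is a maximal solution $q\in C([0,\tau);\mathcal X)$ of (1.1), with $0<\tau\le\infty$. Moreover:*

1. *If $\tau<\infty$, then $\|q(t)\|_{\mathcal X}\to\infty$ as $t\to\tau$.*
2. *If $t_0<\tau$, then $q(t_0+\cdot)$ is the maximal solution with datum $q(t_0)$ and input $\omega(t_0+\cdot)-\omega(t_0)$.*
3. *$N(q(t))=N(q_0)$ for all $t<\tau$.*

**Theorem 1.3 (Global well-posedness and invariance).** *Let $q_0$ have law $\mu$ and be independent of $B$. Then $\tau=\infty$ almost surely. If $c=-\sigma^2$, then $q(t)$ has law $\mu$ for every $t\geq0$. This invariant measure is not ergodic: each set $\{N=n\}$, $n=0,1,2,\dots$, is invariant and has positive measure.*

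**Theorem 1.4 (Global solutions from rest).** *Let $q_0=0$. Then $\tau=\infty$ almost surely. For every $t>0$, the law of $q(t)$ is absolutely continuous with respect to $\mu$ and is carried by $\{N=0\}$.*

**Remark 1.5.** By Fubini's theorem, Theorem 1.3 gives almost sure global existence for $\mu$-almost every deterministic datum. We do not prove it for every datum, and we do not decide whether the sets $\{N=n\}$ are the ergodic components.

**Remark 1.6.** The constant $-\sigma^2$ arises as an Itô correction in the space variable. A comparable finite shift of a boundary condition occurs for the KPZ equation [10].

The proofs use the Miura substitution $q=r'+r^2$ [17], a standard tool at low regularity (see, for example, [14]). We allow $r$ to be complex, so that every $q$ has such a representation. From $r$ we subtract the linear solution that carries the same initial datum and the same noise. This device is used by Da Prato and Debussche [4] for stochastic equations, and by Fan, Li and Liu [9] for Schrödinger equations with boundary forcing.

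The main step is Proposition 4.1, an integration by parts formula on the space of fundamental systems of $\psi''=q\psi$. It combines three ingredients: Itô calculus in $x$, the Green identity for the second Hamiltonian operator of KdV [16], and the Casimir operator of $SL_2(\mathbb R)$. We pass from this infinitesimal statement to the flow in the manner of Echeverría [7], using Trevisan's superposition principle [22].

Section 2 contains the linear estimates. Section 3 proves Theorem 1.2, and Section 4 proves Theorems 1.3 and 1.4.

### 1.2. Notation

- Spatial function spaces are taken on $(0,1)$, and $C=C[0,1]$. A prime denotes $\partial_x$.
- $\langle f,g\rangle=\int_0^1fg\,dx$ and $[f]=f(1)-f(0)$.
- $Z_T=L^{15}(0,T;C)$, with complex values.
- $\mathcal D=\{\chi\in H^3:\ \chi(0)=\chi''(0)=\chi''(1)=0\}$, with real values.
- $G=SL_2(\mathbb R)$. Its Haar measure $dg$ is left and right invariant.
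- Implicit constants may depend on $\sigma$, $c$ and an upper bound for $T$.

## 2. Linear estimates

We estimate the linear problem for $r$ by duality.

### 2.1. The adjoint problem

The operator $\phi\mapsto\phi'''$ with domain $D=\{\phi\in H^3:\phi(0)=\phi'(0)=\phi(1)=0\}$ is dissipative, as is its adjoint. It therefore generates a contraction semigroup $S(t)$ on $L^2$ (compare [21]), which is strongly continuous on each space $X_s=[L^2,D]_{s/3}$, $0\le s\le 3$. By Grisvard's theorem on interpolation with boundary conditions [11],
$$X_{9/20}=H^{9/20},\qquad X_{11/20}=H_0^{11/20},\qquad X_1=H_0^1 .$$
The following estimates are of a known type [2, 21].

**Lemma 2.1.** *Let $\phi(t)=S(t)\phi_0$ and $0<t\le T$. Then*
$$\|\phi(t)\|_{L^2}^2+\int_0^t\phi'(s,1)^2ds=\|\phi_0\|_{L^2}^2,\qquad \|\phi\|_{L^2(0,T;H^1)}\lesssim\|\phi_0\|_{L^2},\tag{2.1}$$
$$\|\phi\|_{L^2(0,T;H^2)}+\sum_{x=0,1}\|\phi''(\cdot,x)\|_{L^2(0,T)}\lesssim\|\phi_0\|_{X_1},\tag{2.2}$$
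$$\|S(t)\|_{X_{s_1}\to X_{s_2}}\lesssim t^{-(s_2-s_1)/2},\qquad 0\le s_1\le s_2\le1 .\tag{2.3}$$

*Proof.* Multiplying the equation by $\phi$ and by $(1-x)\phi$ gives (2.1). Applied to $\partial_t\phi$, the second estimate bounds $\|\phi\|_{L^2H^4}$ by $\|\phi_0\|_D$. Interpolation then bounds the first term in (2.2). The traces are controlled by the identities
$$\frac d{dt}\int_0^1 x\phi'^2=3\int_0^1\phi''^2-\phi''(1)^2-2\phi'(1)\phi''(1),\qquad \frac d{dt}\int_0^1\phi'^2=\phi''(0)^2-\phi''(1)^2 .$$
Since $S$ is bounded on $X_1$, we have $t\|\phi(t)\|_{X_1}^2\lesssim\int_0^t\|\phi\|_{X_1}^2\lesssim\|\phi_0\|_{L^2}^2$. This is (2.3) for $(s_1,s_2)=(0,1)$. The other cases follow by interpolation. ∎

Write a real function $\chi_0$ as
$$\chi_0=2ax+\phi_0',\qquad a=\int_0^1\chi_0,\qquad \phi_0(x)=\int_0^x\chi_0-ax^2,$$
and define
$$\chi(t)=2ax+(S(t)\phi_0)'.\tag{2.4}$$
The map $\chi_0\mapsto(a,\phi_0)$ identifies $L^2$ with $\mathbb R\oplus X_1$, $H^{-9/20}$ with $\mathbb R\oplus X_{11/20}$, and $(H^1)^*$ with $\mathbb R\oplus L^2$. Since $f\mapsto\int_x^1f$ maps $H^{-9/20}$ into $H^{11/20}$, duality also gives
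$$|a|+\|\phi_0\|_{X_{9/20}}\lesssim\|\chi_0\|_{(H^{11/20})^*}.\tag{2.5}$$
Formula (2.4) defines a strongly continuous semigroup on $L^2$ with generator $\chi\mapsto\chi'''$ and domain $\mathcal D$. It is also strongly continuous on $H^{-9/20}$. Let $U(t)$ be the adjoint semigroup on $H^{9/20}$.

### 2.2. The forced problem

For $r\in C$ put
$$\ell(r,\chi)=-2\langle r^3,\chi'\rangle-[r^2\chi'],$$
and define the operator $\mathcal T$ by
$$\langle\mathcal Tr(t),\chi_0\rangle=\int_0^t\ell\big(r(s),\chi(t-s)\big)\,ds .$$
It is the sum of a quadratic and a cubic operator.

**Proposition 2.2.** *We have $\|U(t)\|_{H^{9/20}\to H^{11/20}}\lesssim t^{-1/20}$. The bilinear and trilinear operators that make up $\mathcal T$ are bounded from $Z_T$ to $C([0,T];H^{11/20})$.*

*Proof.* The first claim follows by duality from (2.3) and (2.5). For the second, set $|\chi|_*=\|\chi'\|_{L^2}+|\chi'(0)|+|\chi'(1)|$. By (2.2), (2.3) and (2.5),
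$$\big\||\chi|_*\big\|_{L^{5/4}(t,2t)}\le t^{3/10}\big\||\chi|_*\big\|_{L^2(t,2t)}\lesssim t^{\frac3{10}-\frac{11}{40}}\|\chi_0\|_{(H^{11/20})^*}.$$
The exponent is positive, so we may sum over dyadic $t$. Products of two or three elements of $Z_T$ belong to $L^5(0,T;C)$, and Hölder's inequality gives the bound. Continuity in time follows from continuity of translations in $L^5$. ∎

### 2.3. The boundary noise

Let $\kappa_x(t)=\chi(t,1)$ for $\chi_0=\delta_x$, that is, for $a=1$ and $\phi_0(y)=\mathbf 1_{y>x}-y^2$. By (2.1), $\kappa_x\in L^2(0,T)$. Put $\kappa_x=0$ for $t<0$, and define
$$V(t,x)=-\int_0^t\kappa_x(t-s)\,d\omega(s).$$
By the stochastic Fubini theorem, $\langle V(t),\chi_0\rangle=-\int_0^t\chi(t-s,1)\,d\omega(s)$, and $V$ solves
$$\langle V(t),\chi\rangle=\int_0^t\langle V,\chi'''\rangle\,ds-\chi(1)\,\omega(t),\qquad\chi\in\mathcal D .\tag{2.6}$$
Testing against (2.4) shows that (2.6) has at most one solution. Thus $V$ is determined by the path $\omega$. Fix $\gamma=\frac1{200}$.

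**Proposition 2.3.** *Almost surely, for every $T$, we have $V\in C^{2\gamma}([0,T]\times[0,1])\cap C([0,T];H^{9/20})$. The solutions $V_\varepsilon$ of (2.6) with input $\omega_\varepsilon$ converge to $V$ in $C([0,T];C\cap H^{9/20})$.*

*Proof.* By (2.1), $\|\kappa_x-\kappa_y\|_{L^2}^2\le|x-y|$. The functions $\phi_0$ above are bounded in $X_{9/20}$, so $\|(S(\delta)-1)\phi_0\|_{L^2}\lesssim\delta^{3/20}$. Using (2.1) again,
$$\|\kappa_x(\cdot+\delta)-\kappa_x\|^2_{L^2(-\infty,T)}\lesssim\delta+\big(\|\phi_0\|_{L^2}^2-\|S(\delta)\phi_0\|_{L^2}^2\big)+\|(S(\delta)-1)\phi_0\|_{L^2}^2\lesssim\delta^{3/20}.$$
Hence $\mathbb E|V(t,x)-V(s,y)|^2\lesssim|t-s|^{3/20}+|x-y|$. It follows that
$$\mathbb E\|V(t)-V(s)\|^2_{H^{9/20}}\lesssim|t-s|^{3/20}+\iint\frac{\min\{|x-y|,|t-s|^{3/20}\}}{|x-y|^{19/10}}\,dx\,dy\lesssim|t-s|^{3/200}.$$
Since $V$ is Gaussian, Kolmogorov's criterion gives the stated regularity. Convolving (2.6) in time shows that $V_\varepsilon=V*j_\varepsilon$, which gives the convergence. ∎

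## 3. Local well-posedness for the KdV equation

Throughout this section we fix a path $\omega$ for which Proposition 2.3 holds.

### 3.1. The modified equation

Let $r_0\in H^{9/20}$ be complex valued. We call $r\in Z_T$ a *weak solution* with datum $r_0$ if
$$\langle r(t),\chi\rangle=\langle r_0,\chi\rangle+\int_0^t\big(\langle r,\chi'''\rangle+\ell(r,\chi)\big)ds-\chi(1)\,\omega(t)\tag{3.1}$$
for all $\chi\in\mathcal D$ and almost every $t$. Testing against (2.4) shows that this is equivalent to
$$r=U(\cdot)r_0+V+\mathcal Tr .\tag{3.2}$$
In particular, every weak solution has a representative in $C([0,T];H^{9/20})$.

**Proposition 3.1.**

1. *Weak solutions are unique.*
2. *If $\|r_0\|_{H^{9/20}}+\sup_{t\le t_0+1}\|V(t)\|_{C\cap H^{9/20}}\le R$, a weak solution with value $r_0$ at time $t_0$ exists on $[t_0,t_0+\delta]$, where $\delta=\delta(R)>0$.*
3. *Let $r$ be a weak solution on $[0,T]$. Let $r^n$ be weak solutions on $[0,T]$ with inputs $\omega_{\varepsilon_n}$, where $\varepsilon_n\to0$ and $r^n(0)\to r(0)$ in $H^{9/20}$. Then $r^n\to r$ in $C([0,T];H^{9/20})$.*

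*Proof.* Starting at $t_0$, the linear part of (3.2) is $U(t-t_0)(r_0-V(t_0))+V(t)$. Since $H^{11/20}\subset C$, its norm in $L^{15}(t_0,t_0+\delta;C)$ is $O(\delta^{1/60}R)$. On the unit ball of this space, $\mathcal T$ has size and Lipschitz constant $O(\delta^{1/15})$. The contraction principle gives (2), with Lipschitz dependence on $r_0$ and $V$. Every weak solution lies in the unit ball on sufficiently short intervals, which gives (1). Finitely many steps of equal length give (3). ∎

### 3.2. The Miura substitution

The map $M(r)=r'+r^2$ is continuous from $H^{9/20}$ to the complexification of $\mathcal X$. Write $q\in\mathcal X$ as $q=p'$ with $p\in H^{9/20}\subset L^4$. The equation $\psi''=q\psi$ means
$$\begin{pmatrix}\psi\\ \psi'-p\psi\end{pmatrix}'=\begin{pmatrix}p&1\\-p^2&-p\end{pmatrix}\begin{pmatrix}\psi\\ \psi'-p\psi\end{pmatrix}.\tag{3.3}$$
A *frame* for $q$ is a column $\Psi=(\psi_1,\psi_2)^{\mathsf T}$ of real solutions with $\psi_1\psi_2'-\psi_2\psi_1'=1$. The frames for $q$ are the functions $g\Psi$, $g\in G$. The function $\psi=\psi_1+i\psi_2$ never vanishes, and we put
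$$r(\Psi)=\psi'/\psi .$$
Then $(r-p)'=-r^2\in L^2$, so $r\in H^{9/20}$ and $M(r)=q$. For fixed initial values in (3.3), $r$ depends continuously on $p$ and is bounded on bounded sets.

We have $\operatorname{Im}r=|\psi|^{-2}>0$, and the solution vanishing at $0$ is a multiple of $|\psi|\sin\int_0^x\operatorname{Im}r$. Therefore
$$N(q)=\Big\lceil\frac1\pi\int_0^1\operatorname{Im}r\,dx\Big\rceil-1 .\tag{3.4}$$

**Lemma 3.2.** *Let $q$ be a smooth solution of (1.1) with a smooth input. Every frame for $q(t_0)$ extends to a smooth family $\Psi(t)$ of frames for $q(t)$ such that $r=r(\Psi(t))$ is a weak solution and $\int_0^1\operatorname{Im}r\,dx$ is constant.*

*Proof.* The KdV equation is the compatibility condition for
$$\psi''=q\psi,\qquad\partial_t\psi=2q\psi'-q'\psi .\tag{3.5}$$
This system preserves Wronskians and so defines $\Psi(t)$. It gives
$$\partial_tr=(2qr-q')'=(-r''+2r^3)' .$$
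At both endpoints $r'=-r^2$, and at $x=1$ we have $-r''+2r^3=-\dot\omega$. Integration by parts yields (3.1). Finally, $\frac d{dt}\int_0^1r\,dx=-[q']$ is real. ∎

*Proof of Theorem 1.2.* Let $q^n$ be smooth solutions as in Definition 1.1, and suppose that $q^n(t_0)\to q_*$ in $\mathcal X$. Choose frames with $r(\Psi^n)\to r(\Psi_*)$ in $H^{9/20}$. By Lemma 3.2 and Proposition 3.1, $q^n\to M(r)$ in $C([t_0,t_0+\delta];\mathcal X)$, where $r$ is the weak solution starting from $r(\Psi_*)$. For bounded $t_0$, the length $\delta$ is bounded below in terms of $\|q_*\|_{\mathcal X}$ and the path $V$.

Starting at $t_0=0$ and iterating gives the maximal solution and (1). Each step uses only $q(t_0)$ and the increments of $\omega$ after $t_0$, which gives (2). The construction also shows that the solution is measurable in $(q_0,\omega)$ and adapted. On each step $\int_0^1\operatorname{Im}r\,dx$ is constant, being a limit of constants, so (3) follows from (3.4). ∎

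**Corollary 3.3.** *Let $r$ be a weak solution on $[0,T]$ with $r(0)=r(\Psi)$, where $\Psi$ is a frame for $q_0$. Then $\tau>T$ and $q=M(r)$ on $[0,T]$.*

*Proof.* By Lemma 3.2 and Proposition 3.1(3), the smooth approximations converge to $M(r)$ on $[0,T]$. ∎

## 4. Global well-posedness for the KdV equation

### 4.1. An integration by parts formula

Let $p=\sigma W$, and let $\Psi^0$ be the frame for $p'$ whose matrix $(\Psi^0,\Psi^{0\prime})$ is the identity at $x=0$. By (3.3), $\Psi^0\in C^1$ depends continuously on $p\in C$. It solves
$$d\Psi=\Psi'\,dx,\qquad d\Psi'=\Psi\,dp .$$
Let $\nu$ be the $\sigma$-finite distribution of $\Psi=g\Psi^0$ under the product of $dg$ and Wiener measure.

Fix a nonzero $\vartheta\in C_c^\infty(0,1)$ with $\vartheta\ge0$, and set
$$Y=\Psi\Psi^{\mathsf T},\qquad P=\Psi'\Psi'^{\mathsf T},\qquad \Gamma=\int_0^1\vartheta Y\,dx,\qquad\widehat\Gamma=\Gamma/\sqrt{\det\Gamma}.$$
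Choose a smooth, compactly supported function $\varrho\geq0$ on the positive definite matrices of determinant one, with $\int\varrho(gg^{\mathsf T})\,dg=1$. By right invariance of $dg$,
$$\bar\nu=\varrho(\widehat\Gamma)\,\nu$$
is a probability measure under which the potential $q=p'$ has law $\mu$.

We record some integrability properties. Put $R=1+\|p\|_C$. Dividing the second unknown in (3.3) by $R$ gives $\|\Psi^0\|_{C^1}\le e^{CR}$. It also gives $|\det(\Psi(x),\Psi(y))|\ge\frac12|x-y|$ when $R|x-y|$ is small. Hence
$$\det\Gamma=\tfrac12\iint\vartheta(x)\vartheta(y)\det(\Psi(x),\Psi(y))^2\,dx\,dy\gtrsim R^{-3}.$$
It follows that on the support of $\varrho(\widehat\Gamma)$,
$$|g|+\|\Psi\|_{C^1}+|\Gamma^{-1}|+\|r(\Psi)\|_C\le e^{CR}.\tag{4.1}$$
Here we used $|r|\le|\Psi'|^2$, which follows from the Wronskian relation. All moments of $e^{CR}$ are finite, and this justifies the integrations by parts below.

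We use two kinds of real *observables* $A$, each with a *drift* $b_A$ and a function $\alpha_A$.

**(I)** $A$ is the real or imaginary part of $\langle r,\chi\rangle$, where $r=r(g_*\Psi)$ and $g_*\in G$, $\chi\in\mathcal D$ are fixed. Its drift is the same part of
$$\langle r,\chi'''\rangle+\ell(r,\chi)+\sigma^2\chi(1).$$
We put $\alpha_A=\chi$ for the real part and $\alpha_A=0$ for the imaginary part.

**(II)** $A$ is an entry of $\Gamma$. Its drift is the same entry of $b_\Gamma=\int_0^1(\vartheta'''Y-6\vartheta'P)\,dx$, and $\alpha_A=0$.

For a smooth function $F$ of finitely many observables $A_i$, with partial derivatives $F_i$ and $F_{ij}$, define
$$\mathcal LF=\sum_ib_iF_i+\frac{\sigma^2}2\sum_{i,j}\alpha_i(1)\alpha_j(1)F_{ij}.$$
On observables of the first kind, this is the generator of (3.1) with $c=-\sigma^2$.

**Proposition 4.1.** *Let $F=f\,\varrho(\widehat\Gamma)$, where $f$ is a $C_c^\infty$ function of finitely many observables of the first kind. Then $\int\mathcal LF\,d\nu=0$.*

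*Proof.* **Step 1: the drifts are Itô integrals in $x$.** We have $dr=dp-r^2dx$. Itô's formula for $r\chi''$ and $r^2\chi'$ gives
$$\langle r,\chi'''\rangle=-\int_0^1\chi''dp+\langle r^2,\chi''\rangle,$$
$$[r^2\chi']=2\int_0^1r\chi'dp-2\langle r^3,\chi'\rangle+\langle r^2,\chi''\rangle+\sigma^2\chi(1).$$
Similarly, $dY'=2Y\,dp+2P\,dx$ and $dP=Y'dp+\sigma^2Y\,dx$. Consequently, taking the appropriate part or entry,
$$\begin{aligned}
&\text{(I)}\quad b_A=\int_0^1u_A\,dp,&&u_A=-\chi''-2r\chi',\\
&\text{(II)}\quad b_A=\int_0^1u_A\,dp+4\sigma^2A,&&u_A=4\vartheta Y'+2\vartheta'Y .
\end{aligned}\tag{4.2}$$

**Step 2: a Green identity.** For this step suppose that $p$ is smooth. Define traceless matrices $n(x),h(x),k(x)$ by their action on the basis $\Psi(x),\Psi'(x)$:
$$n\Psi=0,\quad n\Psi'=\Psi;\qquad h\Psi=-\Psi,\quad h\Psi'=\Psi';\qquad k\Psi=-2\Psi',\quad k\Psi'=0 .$$
Differentiating these relations gives
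$$n'=h,\qquad h'=k+2qn,\qquad k'=2qh .\tag{4.3}$$

Each observable has the form $A=\int_0^1O(y)\,dy$, where $O(y)$ is a function of $y,\Psi(y),\Psi'(y)$. For a constant traceless matrix $\zeta$, let $\zeta O$ be the derivative of $O$ along $\Psi\mapsto e^{\epsilon\zeta}\Psi$ at $\epsilon=0$, and put
$$m_x(\zeta)=\int_x^1(\zeta O)(y)\,dy .$$
At the point $x$ itself, the values of $nO$, $hO$, $kO$ are
$$\text{(I)}\quad\chi,\quad2r\chi,\quad2r^2\chi;\qquad\qquad\text{(II)}\quad0,\quad-2\vartheta Y,\quad-2\vartheta Y' .$$
Thus $nO=\alpha_A$, and in both cases
$$u_A=2q\alpha_A-kO-(hO)'-\alpha_A''.\tag{4.4}$$

A variation $\delta q$ with $g$ fixed changes the matrix $(\Psi,\Psi')(y)$ by $\big(\int_0^y\delta q\,n\,dx\big)(\Psi,\Psi')(y)$. Hence the gradient of $A$ with respect to $q$ is
$$\varphi_A(x)=m_x(n(x)).$$
Put $\eta_A=m_x(k)-hO-\alpha_A'$. By (4.3) and (4.4),
$$\varphi_A'=m_x(h)-\alpha_A,\qquad\varphi_A''=\eta_A+2q\varphi_A,\qquad\eta_A'=2q\varphi_A'+u_A .$$
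Therefore
$$\varphi_iu_j+\varphi_ju_i=(\varphi_i\eta_j+\varphi_j\eta_i-\varphi_i'\varphi_j')' .$$

At $x=1$ we have $\varphi_A=0$ and $\varphi_A'=-\alpha_A(1)$. At $x=0$, both $\alpha_A$ and $hO$ vanish. The matrices $n(0),h(0),k(0)$ are conjugates by $g$ of fixed matrices, so they act as left-invariant vector fields $\mathbf n,\mathbf h,\mathbf k$ in the variable $g$. We obtain
$$\begin{aligned}\int_0^1(\varphi_iu_j+\varphi_ju_i)\,dx={}&-\alpha_i(1)\alpha_j(1)+\alpha_i'(0)\,\mathbf nA_j+\alpha_j'(0)\,\mathbf nA_i\\&-(\mathbf nA_i\,\mathbf kA_j+\mathbf kA_i\,\mathbf nA_j-\mathbf hA_i\,\mathbf hA_j).\end{aligned}\tag{4.5}$$
Both sides are continuous in $p\in C$, so (4.5) and the formula for the gradient hold for Brownian $p$.

**Step 3: the Casimir operator.** On functions of the matrix $g=(\Psi,\Psi')(0)$,
$$\mathbf n=\Psi\cdot\partial_{\Psi'},\qquad\mathbf h=\Psi'\cdot\partial_{\Psi'}-\Psi\cdot\partial_\Psi,\qquad\mathbf k=-2\Psi'\cdot\partial_\Psi .$$
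These fields satisfy $[\mathbf h,\mathbf n]=-2\mathbf n$, $[\mathbf h,\mathbf k]=2\mathbf k$ and $[\mathbf n,\mathbf k]=2\mathbf h$. Hence
$$\mathcal C=\mathbf{nk}+\mathbf{kn}-\mathbf h^2$$
is a multiple of the Casimir operator, and it commutes with right translations. Since $(\Psi,\Psi')(y)$ is a right translate of $g$, we may compute $\mathcal C$ at any $y$ by the formulas above. This gives $\mathcal Cr=4r+0-4r=0$ and $\mathcal CY=-4Y+0-4Y=-8Y$. The two lines of (4.2) can therefore be written as one:
$$b_A=\int_0^1u_A\,dp-\frac{\sigma^2}2\,\mathcal CA .\tag{4.6}$$

**Step 4: conclusion.** For fixed $g$ the process $u_i$ is adapted in $x$. Gaussian integration by parts gives
$$\mathbb E\sum_iF_i\int_0^1u_i\,dp=\sigma^2\,\mathbb E\sum_{i,j}F_{ij}\int_0^1u_i\varphi_j\,dx .$$
By (4.5) and the chain rule, the right side equals
$$\frac{\sigma^2}2\,\mathbb E\Big(-\sum_{i,j}\alpha_i(1)\alpha_j(1)F_{ij}+2\sum_i\alpha_i'(0)\,\mathbf nF_i-\mathcal CF+\sum_iF_i\,\mathcal CA_i\Big).$$
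Combining this with (4.6) yields
$$\mathbb E\,\mathcal LF=\sigma^2\,\mathbb E\Big(\sum_i\alpha_i'(0)\,\mathbf nF_i-\tfrac12\mathcal CF\Big).$$
For fixed $p$, the functions $F$ and $F_i$ have compact support in $g$. Left-invariant vector fields preserve $dg$, so the integral over $G$ vanishes. ∎

Next we replace $\nu$ by the probability measure $\bar\nu$. To do so we add a motion that changes the frame but not the potential. Put
$$\Lambda(\Psi)=\tfrac12b_\Gamma\Gamma^{-1}-\tfrac14\operatorname{tr}(b_\Gamma\Gamma^{-1})\,I,\qquad\mathcal ZF(\Psi)=-\frac d{d\epsilon}\Big|_{\epsilon=0}F\big(e^{\epsilon\Lambda(\Psi)}\Psi\big).$$

**Corollary 4.2.** *For $f$ as in Proposition 4.1, $\int(\mathcal L+\mathcal Z)f\,d\bar\nu=0$.*

*Proof.* We have $\Lambda(g\Psi^0)=g\Lambda(\Psi^0)g^{-1}$. For fixed $p$, $\mathcal Z$ is thus a left-invariant vector field, and $\int\mathcal ZF\,d\nu=0$. Moreover
$$(\mathcal L+\mathcal Z)\Gamma=b_\Gamma-\Lambda\Gamma-\Gamma\Lambda^{\mathsf T}=\tfrac12\operatorname{tr}(b_\Gamma\Gamma^{-1})\,\Gamma$$
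is a multiple of $\Gamma$, and $\mathcal L$ contains no second derivative involving $\Gamma$. Hence $(\mathcal L+\mathcal Z)(f\varrho(\widehat\Gamma))=\varrho(\widehat\Gamma)(\mathcal L+\mathcal Z)f$, and Proposition 4.1 applies. ∎

### 4.2. Proof of Theorem 1.3

We use the stationary case of [22, Theorem 2.5]. Let $L$ be a diffusion operator on $\mathbb R^J$ whose Borel coefficients are integrable with respect to a probability measure $\pi$. If $\int Lf\,d\pi=0$ for all $f\in C_c^\infty$, then the martingale problem for $L$ has a continuous solution on $[0,T]$ whose law at each time is $\pi$.

First take $c=-\sigma^2$, and fix $T>0$.

**Step 1: a process with the right marginals.** Let $A_1,A_2,\dots$ list the observables of the first kind, with $g_*$ and $\chi$ running through countable dense subsets of $G$ and $\mathcal D$, and with $\alpha_1(1)\ne0$. They determine $|g_*\Psi|^{-2}=\operatorname{Im}r(g_*\Psi)$, and hence $\Psi$ up to a sign, on which none of our functions depends. We may therefore regard $\bar\nu$ as a measure on $\mathbb R^{\mathbb N}$ and $\beta_j=b_j+\mathcal ZA_j$ as a Borel function there. By (4.1), $\beta_j$ has all moments.

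Let $\beta_j^J$ be the conditional expectation of $\beta_j$ given the first $J$ coordinates. Apply the theorem above to these coordinates, using Corollary 4.2. The diffusion matrix is constant and has rank one. We obtain a process $\xi^J$ and a Brownian motion $B^J$, independent of $\xi^J(0)$, with
$$\xi^J_j(t)=\xi_j^J(0)+\int_0^t\beta_j^J(\xi^J)\,ds-\sigma\alpha_j(1)B^J(t),\qquad j\le J .$$
The law of $\xi^J(t)$ is the projection of $\bar\nu$ for every $t$.

The moment bounds and Kolmogorov's criterion give tightness of each coordinate. Let $(\xi,B)$ be a subsequential limit in law. We have $\beta_j^J\to\beta_j$ in $L^1(\bar\nu)$, and $\beta_j$ can be approximated in $L^1(\bar\nu)$ by bounded continuous functions of finitely many coordinates. Since the marginals are fixed, the resulting errors in the time integrals are small uniformly in large $J$. So the equations pass to the limit.

Thus $B$ is a Brownian motion independent of $\xi(0)$, and $\xi(t)$ has law $\bar\nu$ for each $t$. Let $E\subset[0,T]$ be the set of times at which $\xi(t)$ represents a frame $\widetilde\Psi(t)$. Each fixed time belongs to $E$ almost surely, and $E$ has full Lebesgue measure almost surely. For $t\in E$,
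$$A_j(\widetilde\Psi(t))=A_j(\widetilde\Psi(0))+\int_0^t(b_j+\mathcal ZA_j)(\widetilde\Psi(s))\,ds-\sigma\alpha_j(1)B(t).\tag{4.7}$$
By (4.1), $\|\widetilde\Psi\|_{C^1}$ and $\Lambda(\widetilde\Psi)$ belong almost surely to $L^m(0,T)$ for every finite $m$. Dominated convergence then extends (4.7) to all $g_*\in G$ and $\chi\in\mathcal D$.

**Step 2: removal of $\mathcal Z$.** Solve $\dot g=g\Lambda(\widetilde\Psi(t))$ with $g(0)=I$, and put
$$r(t)=r\big(g(t)\widetilde\Psi(t)\big).$$
Then $r\in Z_T$. For fixed $\chi$, (4.7) shows that
$$\langle r(g_*\widetilde\Psi(t)),\chi\rangle+\sigma\chi(1)B(t)$$
agrees on $E$ with an absolutely continuous function of $t$. This function is smooth in $g_*$, and its $g_*$-derivatives have integrable time derivatives, locally uniformly in $g_*$. We may therefore substitute $g_*=g(t)$ and apply the chain rule. The term containing $\dot g$ cancels the term containing $\mathcal Z$. What remains is (3.1) with $\omega(t)=\sigma B(t)-\sigma^2t$, valid for all $t\in E$.

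**Step 3: identification.** Let $q_0$ be the potential of $\widetilde\Psi(0)$. It has law $\mu$ and is independent of $B$. By Corollary 3.3, $\tau>T$ almost surely. For $t\in E$, $q(t)=M(r(t))$ is the potential of $\widetilde\Psi(t)$, so it has law $\mu$. The solution is a measurable function of $(q_0,\omega)$, so these conclusions hold on any probability space. Since $T$ is arbitrary, this proves global existence and invariance for $c=-\sigma^2$.

For different values of $c$, the laws of $\omega$ on a bounded time interval are equivalent. Hence, for every $c$,
$$\tau=\infty\ \text{ almost surely},\qquad\operatorname{Law}(q(t))\ll\mu\quad\text{for all }t\ge0 .\tag{4.8}$$

Finally, $\{N=n\}$ is invariant by Theorem 1.2(3). The constant potential $-(n+\frac12)^2\pi^2$ has a frame with $r=i(n+\frac12)\pi$. By (3.4), $N=n$ on a neighborhood of this potential, and that neighborhood has positive $\mu$-measure. ∎

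### 4.3. Regularity analysis for solutions from rest

We now take $c=0$ and prepare the proof of Theorem 1.4. The first lemma shows that the nonlinear part of (3.2) lies in $H^1$. The second shows that $H^1$ is the Cameron–Martin space of the linear part. Write $C^\gamma_t=C^\gamma([0,t]\times[0,1])$.

**Lemma 4.3.** *The multilinear operators that make up $\mathcal T$ are bounded from $C([0,t];C)$ to $C_t^\gamma$. Their values at time $t$ are bounded from $C_t^\gamma$ to $H^1$.*

*Proof.* For bounded arguments, the output is bounded in $H^{11/20}$ by Proposition 2.2. Its weak equation shows that it is Lipschitz in time with values in $H^{-3}$. By interpolation it is Hölder continuous in time, with exponent $\frac1{142}$ and values in $H^{21/40}\subset C^{1/40}$. This proves the first claim.

For the second we must bound
$$\int_0^t\langle f(t-s),\chi'(s)\rangle\,ds\qquad\text{and}\qquad\int_0^tf(t-s,x)\,\chi'(s,x)\,ds\quad(x=0,1)$$
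by $\|f\|_{C_t^\gamma}(|a|+\|\phi_0\|_{L^2})$. Here $\chi'=2a+\phi''$, and the contribution of $a$ is immediate. Normalize $\|\phi_0\|_{L^2}=1$, and take $0<\theta<\gamma$. Lemma 2.1 and interpolation give
$$\|\phi\|_{L^1(s,2s;H^{2-\theta})}\lesssim s^{\theta/2},\qquad\|\phi''(\cdot,x)\|_{L^1(s,2s)}\lesssim1 .$$
Since $C^\gamma\subset H^\theta$, dyadic summation bounds the first integral. It also bounds the second with $f(t-s,x)$ replaced by $f(t-s,x)-f(t,x)=O(s^\gamma)$. The remaining terms $\int_0^t\phi''(s,x)\,ds$ are bounded by (2.1) and the identities
$$\frac d{ds}\langle\phi,1\rangle=[\phi''],\qquad\frac d{ds}\langle\phi,x\rangle=\phi''(1)-\phi'(1).\qquad∎$$

**Lemma 4.4.** *For $t>0$, the law of $V(t)$ is equivalent to that of $\sigma(\zeta+W)$, where $\zeta$ is a standard normal variable independent of $W$. In particular its Cameron–Martin space is $H^1$.*

*Proof.* The law of $\sigma(\zeta+W)$ is equivalent to that of $\sigma(\zeta+W-2\langle W,x\rangle)$. The pairing of the latter with $\chi_0$ has variance $\sigma^2(a^2+\|\phi_0\|_{L^2}^2)$. By (2.1), the variance of $\langle V(t),\chi_0\rangle$ is $\sigma^2$ times
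$$Q_t(a,\phi_0)=\int_0^t\chi(s,1)^2ds=\|\phi_0\|_{L^2}^2-\|S(t)\phi_0\|_{L^2}^2+4a^2t+4a\int_0^t\phi'(s,1)\,ds .$$
Since $S(t)$ maps $L^2$ into $H^1$, this form on $\mathbb R\oplus L^2$ is the identity plus a Hilbert–Schmidt operator. By the Feldman–Hájek theorem [1], it suffices to show that its kernel $K_t$ is trivial.

We use the argument of [21]. The spaces $K_t$ are finite dimensional and decrease with $t$, so there are $0<t_1<t_2\le t$ with $K_{t_1}=K_{t_2}$. For small times the semigroup (2.4) maps $K_{t_2}$ into $K_{t_1}$, so this space is invariant. If it were nontrivial, its complexification would contain an eigenfunction:
$$\chi'''=\lambda\chi,\qquad\chi=\chi''=0\ \text{ at }x=0,1,\qquad\chi'(0)\neq0 .$$
This is impossible for $\lambda=0$. For $\lambda\ne0$, integration against $e^{-zx}$ with $z^3=\lambda$ gives $\chi'(1)e^{-z}=\chi'(0)$. The three cube roots of $\lambda$ would then have the same real part, which is impossible. ∎

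### 4.4. Proof of Theorem 1.4

We use two facts about a centered Gaussian measure of full support on a separable Banach space $\mathcal V$, with Cameron–Martin space $H$.

- Restriction to $H$ is a bounded map from the bounded operators $\mathcal V\to H$ to the Hilbert–Schmidt operators on $H$ [1].
- Let $K$ be a continuously Fréchet differentiable map from an open set $O\subset\mathcal V$ to $H$. If $I+K$ is a homeomorphism onto an open set and $I+DK$ is everywhere invertible on $H$, then $I+K$ and its inverse preserve null sets (Ramer [20]).

By equivalence of the laws of $\omega$, we may assume $c=0$. Fix $R>0$. Let $\mathcal V$ be the support of the law of $V$ in $C^\gamma_t$. It is a separable closed subspace, by Proposition 2.3. Let $\mathcal B\subset\mathcal V$ be the open ball of radius $R$ centered at $0$.

For $t\le t_R$ small, the contraction in Proposition 3.1 solves $r=V+\mathcal Tr$ for every $V\in\mathcal B$. The solution is real and depends analytically on $V$. By Lemma 4.3, the map
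$$V\longmapsto z(V)=r(t)-V(t)$$
is analytic from $\mathcal B$ to $H^1$, and $Dz(0)=0$.

This real solution also represents $q$. Indeed, for the smooth approximations with $q_0^n=0$, solve (3.5) with $\psi=1$ at time $0$. The values of $\psi$ at the endpoints stay positive, and every zero of $\psi$ is simple, so $\psi$ stays positive. The computation in Lemma 3.2 shows that $\psi'/\psi$ is a weak solution. Proposition 3.1(3) and Theorem 1.2(1) now give $\tau>t$ and $q(t)=M(r(t))$ on the event $\{V\in\mathcal B\}$.

Evaluation at time $t$ maps $H$ onto the Cameron–Martin space of $V(t)$, which is $H^1$ by Lemma 4.4. Let $\mathcal R:H^1\to H$ be a bounded right inverse, and put $K=\mathcal Rz$. Then
$$r(t)=(V+K(V))(t).$$
The Carleman determinant $\Delta(V)=\det_2(I+DK(V)|_H)$ is analytic on $\mathcal B$, and $\Delta(0)=1$.

The zero set of $\Delta$ is null. To see this, fix a countable dense subset of $H$. Through each point of $\mathcal B$ there is a line, with direction in this subset, on which $\Delta$ is not identically zero. Such a line contains at most countably many zeros, and the conditional Gaussian measures on lines in a given direction have no atoms.

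Near each point where $\Delta\ne0$, the map $I+K$ is a diffeomorphism of open subsets of $\mathcal V$. Apply Ramer's theorem on a countable cover and use Lemma 4.4. The law of $r(t)$ on $\{V\in\mathcal B\}$ is then absolutely continuous with respect to the law of $\sigma(\zeta+W)$. Moreover,
$$M(\sigma(\zeta+W))=\Big(\sigma W+\sigma^2\int_0^x(\zeta+W)^2dy\Big)' .$$
The expression in parentheses is a Brownian motion with an adapted drift that is almost surely square integrable. Its law is therefore absolutely continuous with respect to that of $\sigma W$ [12, Chapter 7]. Consequently, the law of $q(t)$ on $\{V\in\mathcal B\}$ is absolutely continuous with respect to $\mu$.

This event and $q(t)$ are independent of the increments of $B$ after time $t$. By Theorem 1.2(2) and (4.8), the solution is almost surely global on this event, and its law there at every later time is absolutely continuous with respect to $\mu$. The event contains $\{\|V\|_{C^\gamma_1}<R\}$, and $t\le\min\{t_R,1\}$ is arbitrary. Letting $R\to\infty$ proves global existence and absolute continuity. Finally, $N(q(t))=N(0)=0$ by Theorem 1.2(3). ∎
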